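\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}[2]{\langle #1,#2\rangle}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\conv}{\operatorname{ConvHull}}
\newcommand{\cone}{\operatorname{cone}}

\title{Pipe dream complexes and root polytopes via counting elbows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escobar and M\'esz\'aros proved that for $\pi=1\pi'$ with $\pi'$ dominant, the double cone over the core of the pipe dream complex of $\pi$ is realized by a regular triangulation of a root polytope. We derive this theorem directly from the definitions. A single bound on the number of elbows in a Young diagram determines both the reduced pipe dreams of $\pi$ and the simplices of the triangulation. The proof uses no ladder or chute moves, no duality theorem for antidiagonals, and no subdivision algebra.
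\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short, self-contained proof that the pipe dream complexes of the permutations $\pi=1\pi'$, with $\pi'$ dominant, are realized up to cone points by regular triangulations of root polytopes.

Pipe dream complexes belong to the subword complexes of Knutson and Miller \cite{KM04,KM05}, who raised the problem of realizing them geometrically. M\'esz\'aros \cite{Mes16} used root polytopes for the permutation $1\,n\,(n-1)\cdots 2$, and Escobar and M\'esz\'aros \cite{EM18} treated every dominant $\pi'$. Their argument is an induction on the columns of the diagram of $\pi$. It rests on the theorem of Bergeron and Billey \cite{BB93} that ladder moves generate all reduced pipe dreams, and on the triangulation theorem of \cite{Mes11}.

Two other routes to the combinatorial part of the result are known. Serrano and Stump \cite[Section 2.1]{SS12} describe the reduced pipe dreams of $\pi$ as maximal fillings of a Young diagram. They deduce this from the duality between pipe dreams and antidiagonals \cite[Theorem B]{KM05}, \cite{JM08}. Ceballos, Padrol and Sarmiento \cite{CPS20}, like Rubey \cite{Rub12}, instead connect the fillings by local moves, match these with chute moves, and appeal to \cite{BB93}.

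Here is the theorem that we reprove. Its terms are defined in Sections \ref{sec:pipe}--\ref{sec:main}.

\begin{theorem}[{\cite[Theorem 1.1]{EM18}}]\label{thm:main}
Suppose that $\pi=1\pi'\in S_n$ with $\pi'$ dominant, and write $\cC^2(\pi)$ for the double cone over the core of $PD(\pi)$. Then the canonical triangulation of $\cP(T(\pi))$ is regular, and it geometrically realizes $\cC^2(\pi)$.
\end{theorem}

The laborious steps in the earlier routes are to show that a maximal filling is a \emph{reduced} pipe dream, as in \cite[Proposition 12]{JM08}, or that local moves reach every filling and every pipe dream. We avoid both. The first and last turns of a single pipe show that the permutation of a filling has a diagram containing that of $\pi$. The filling has only $\ell(\pi)$ crosses, so it has to be a reduced pipe dream for $\pi$. The count behind this argument also shows that a quadratic height function cuts the root polytope into simplices.

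Several ingredients are borrowed, and we prove each of them in the form that we need. The row and column observation in Lemma \ref{lem:count} is familiar from tree-like tableaux \cite{ABN13} and $\nu$-trees \cite[Section 2]{CPS20}. The separating path in the first half of the proof of Theorem \ref{thm:pipes} is due to Jia and Miller \cite[Proposition 9]{JM08}. Triangulations by noncrossing alternating trees go back to Gelfand, Graev and Postnikov \cite{GGP97}, and our heights are of the kind used in \cite{EM16,CPS19}.

The paper is laid out as follows. Sections \ref{sec:pipe} and \ref{sec:root} fix notation and state the three textbook facts that we take for granted. In Section \ref{sec:main} we describe $T(\pi)$, prove the bound on elbows, and reduce Theorem \ref{thm:main} to one statement about pipe dreams and one about polytopes. These are proved in Sections \ref{sec:reduced} and \ref{sec:regular}.

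\section{Background on pipe dreams}\label{sec:pipe}

We write $(r,c)$ for the box of the $n\times n$ grid in the $r$th row from the top and the $c$th column from the left. The matrix of $w\in S_n$ has its $1$'s in the boxes $(w_c,c)$.

\begin{definition}
The \textbf{diagram} $D(w)$ consists of the boxes that lie strictly west of the $1$ in their row and strictly north of the $1$ in their column.
\end{definition}

The first standard fact we use is that $D(w)$ determines $w$ and has $\ell(w)$ boxes, where $\ell(w)$ is the number of inversions. To say that $\pi=1\pi'$ with $\pi'$ \textbf{dominant} means that $\pi_1=1$ and
\[
D(\pi)=\lambda+(1,1)
\]
for a Young diagram $\lambda$ placed in the northwest corner of the grid.

\begin{definition}
A \textbf{pipe dream} is a tiling of the grid by crosses and elbows, with all crosses in the \textbf{staircase} $\{(r,c)\mid r+c\le n\}$. A cross joins the west side of its box to the east side, and the south side to the north side. An elbow joins west to north and south to east. The $n$ \textbf{pipes} that start on the left edge of the grid travel north and east to the top edge. The pipe dream has permutation $w$ if the pipe ending in column $c$ starts in row $w_c$. It is \textbf{reduced} if any two pipes cross at most once.
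\end{definition}

We follow pipes straight through every cross. For reduced pipe dreams this agrees with the convention of \cite{EM18}. Two pipes cross an odd number of times exactly when they form an inversion, which gives the second standard fact: a pipe dream with permutation $w$ has at least $\ell(w)$ crosses, with equality if and only if it is reduced.

\begin{definition}
The \textbf{pipe dream complex} $PD(\pi)$ has one facet for each reduced pipe dream of $\pi$, namely its set of elbows in the staircase. Its \textbf{core} is obtained by deleting the vertices common to all facets.
\end{definition}

For $\pi=1\pi'$ as above, the \textbf{bottom pipe dream} has its crosses on $\lambda+(1,0)$ and the \textbf{top pipe dream} has its crosses on $\lambda+(0,1)$. The union of these two sets is the \textbf{core region} $\crr(\pi)$, and we put $R(\pi)=\crr(\pi)\cup\{(1,1)\}$.

\section{Background on root polytopes and triangulations}\label{sec:root}

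Graphs have vertex set $[m]=\{1,\dots,m\}$. An edge is written $(i,j)$ with $i<j$, and its \textbf{root} is $e_i-e_j\in\mathbb R^m$. For a tree $T$, let $\cone(T)$ be the set of nonnegative combinations of the roots of its edges. The \textbf{root polytope} of $T$ is
\[
\cP(T)=\conv\bigl(\{0\}\cup\{e_i-e_j\in\cone(T)\mid i<j\}\bigr).
\]
The \textbf{directed transitive closure} $\overline T$ has the edge $(i,j)$ whenever $T$ contains an increasing path from $i$ to $j$.

A graph is \textbf{noncrossing and alternating} if it has no two edges $(i,j)$ and $(i',j')$ with
\begin{equation}\label{eq:bad}
i<i'\le j<j'.
\end{equation}
Here the case $i'<j$ is a crossing, and the case $i'=j$ is a failure of alternation.

\begin{definition}[\cite{Mes11,EM18}]
The maximal simplices of the \textbf{canonical triangulation} of $\cP(T)$ are the polytopes $\conv(0,\ e_i-e_j\mid (i,j)\in S)$, where $S$ runs over the noncrossing alternating spanning trees of $\overline T$.
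\end{definition}

We do not assume that these simplices form a triangulation. For $T=T(\pi)$ this is part of Theorem \ref{thm:regular}.

The third standard fact concerns regular subdivisions \cite[Chapter 2]{DRS10}. Let $\cA$ be a finite set of points and let $h\colon\cA\to\mathbb R$ be any function. Consider the sets $\{v\in\cA\mid h(v)=\phi(v)\}$, where $\phi$ is an affine function with $\phi\le h$ on $\cA$. Those that affinely span $\cA$ are called \textbf{cells}, and their convex hulls are the maximal faces of a polyhedral subdivision of $\conv(\cA)$. A triangulation obtained in this way is \textbf{regular}.

\section{Cores of pipe dream complexes as triangulations}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, granting the results of the two sections that follow. Fix $\pi=1\pi'$ with $\pi'$ dominant. If $\pi$ is the identity, then the core is $\{\emptyset\}$, the tree $T(\pi)$ is taken to be one edge, and both complexes in the theorem are segments. So we assume that $\lambda\ne\emptyset$.

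We first recall the construction of $T(\pi)$ from \cite[Section 4]{EM18}. Walk along the southeast boundary of $R(\pi)$ from southwest to northeast, numbering the steps by $1,\dots,m$ in weakly increasing order. Every north step gets a new number. An east step gets a new number if it borders a cross of the bottom pipe dream and does not directly follow a north step that borders such a cross. Otherwise it repeats the number of the north step before it.

Each column of $R(\pi)$ takes the number of its east step, and each row takes the number of its north step. Let $I$ be the set of column numbers and $J$ the set of row numbers. We write $\bx ij$ for the box in the column numbered $i$ and the row numbered $j$. Thus $i$ increases eastward and $j$ increases northward. Now put a dot in each elbow of the bottom pipe dream inside $R(\pi)$, and let the dots fall to the bottoms of their columns. The graph $T(\pi)$ has the edge $(i,j)$ when a dot lands in $\bx ij$.

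It is easier to work in a slightly larger shape. Let $\Lambda$ be the Young diagram of all boxes weakly northwest of a box of $D(\pi)$, and suppose that it has $a$ rows and $b$ columns. Removing the first row and column of $\Lambda$ leaves $D(\pi)$, so
\begin{equation}\label{eq:size}
|\Lambda|=\ell(\pi)+a+b-1.
\end{equation}
A \textbf{corner} is a box of $\Lambda$ whose east and south neighbors are both outside $\Lambda$. All corners lie in $D(\pi)$. See Figure \ref{fig:ex}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \y/\x in {1/1,1/2,1/3,2/1,3/1}
  {\fill[gray!25] (\x-1,-\y) rectangle (\x,1-\y);}
\foreach \y/\x/\z in {1/1/16,1/2/26,1/3/46,1/4/56,2/1/15,2/2/25,2/3/45,2/4/55,3/1/13,3/2/23,4/1/12,4/2/22}
  {\draw (\x-1,-\y) rectangle (\x,1-\y); \node at (\x-0.5,0.5-\y) {\small \z};}
\draw[ultra thick] (0,-4)--(1,-4)--(1,-3)--(2,-3)--(2,-2)--(3,-2)--(3,-1)--(4,-1)--(4,0);
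\begin{scope}[shift={(5.5,-2.5)}]
\foreach \x/\y in {1/2,2/3,2/5,4/5,5/6} {\draw (\x,0) to[bend left=70] (\y,0);}
\foreach \x in {1,...,6} {\fill (\x,0) circle (2pt); \node at (\x,-0.4) {\small \x};}
\end{scope}
\end{tikzpicture}
\caption{The shape $\Lambda$ and the tree $T(\pi)$ for $\pi=15342$, with $ij$ written in the box $\bx ij$. The thick path bounds $R(\pi)$, and $\lambda$ is shaded.}\label{fig:ex}
\end{figure}

\begin{lemma}\label{lem:labels}
\leavevmode
\begin{enumerate}
\item[(a)] The region $R(\pi)$ is $\Lambda$ with its corners removed, and it lies in the staircase.
\item[(b)] We have $\Lambda=\{\bx ij\mid i\in I,\ j\in J,\ i\le j\}$, and the corners are the boxes with $i=j$. In particular, there are $a+b-m$ corners.
\item[(c)] The graph $T(\pi)$ is a tree. For $i<j$ the following are equivalent: $\bx ij$ is a box of $R(\pi)$; $(i,j)$ is an edge of $\overline{T(\pi)}$; $e_i-e_j\in\cone(T(\pi))$.
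\end{enumerate}
\end{lemma}

\begin{proof}
(a) A box is in $\crr(\pi)$ exactly when its east or south neighbor is in $D(\pi)$. This holds precisely for the boxes of $\Lambda$ other than $(1,1)$ and the corners. If $(r,c)\in D(\pi)$, then the $1$'s in rows $2,\dots,r$ lie east of column $c$, so $r+c\le n+1$. Hence $R(\pi)$ lies in the staircase.

(b) By (a), the boundary of $R(\pi)$ follows that of $\Lambda$, except that at each corner it runs up the west side and then along the north side. The crosses of the bottom pipe dream are the boxes of $\Lambda$ that are neither in the first row nor last in their row. So a north step borders a cross exactly when it is the west side of a corner, and every east step that is not the north side of a corner borders a cross. Therefore two steps share a number exactly when they are the west and north sides of a corner. Finally, a box lies in $R(\pi)$ exactly when the step of its column precedes the step of its row, which means $i<j$.

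(c) The bottom pipe dream has as many crosses in each column as $\lambda$ has boxes. So the fallen dots fill $R(\pi)\setminus\lambda$, which has $m-1$ boxes by \eqref{eq:size} and (b). If $\bx ij\in\lambda$, then some corner $\bx kk$ lies strictly southeast of it. Thus $i<k<j$, and both $\bx ik$ and $\bx kj$ lie in $R(\pi)$. By induction on $j-i$, every box of $R(\pi)$ gives an edge of $\overline{T(\pi)}$.

The root of any edge of $\overline{T(\pi)}$ lies in $\cone(T(\pi))$. A vector in this cone can be positive only in coordinates from $I$ and negative only in coordinates from $J$. So if $e_i-e_j$ is in the cone, then $\bx ij\in R(\pi)$ by (b). This proves the equivalence. The edges given by the first row and column of $R(\pi)$ connect $[m]$. Hence $T(\pi)$ is connected, and so it is a tree.
\end{proof}

From now on we identify a subset of $R(\pi)$ with the corresponding subgraph of $\overline{T(\pi)}$.

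\begin{definition}
Two boxes of $\Lambda$ are \textbf{incompatible} if one is strictly north and strictly east of the other, and the rectangle they span lies in $\Lambda$. A set $F\subseteq\Lambda$ is \textbf{compatible} if it contains no such pair, and \textbf{full} if in addition $|F|=a+b-1$. A box of $F$ is \textbf{initial} if it is both the westernmost box of $F$ in its row and the northernmost box of $F$ in its column.
\end{definition}

By Lemma \ref{lem:labels}(b), the incompatible pairs are the pairs $\bx ij$, $\bx{i'}{j'}$ satisfying \eqref{eq:bad}. So \emph{a subset of $R(\pi)$ is compatible if and only if it is a noncrossing alternating graph}. The next lemma is the count on which both halves of the proof depend.

\begin{lemma}\label{lem:count}
A compatible set has at most $a+b-1$ boxes. A full set contains $(1,1)$ and all the corners, and $(1,1)$ is its only initial box. Consequently a compatible subset of $R(\pi)$ has at most $m-1$ boxes, and those with exactly $m-1$ boxes are the sets $F\cap R(\pi)$ with $F$ full.
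\end{lemma}

\begin{proof}
Let $F$ be compatible. No box of $F$ has both a box of $F$ due west and a box of $F$ due north of it, as those two would be incompatible. So each box of $F$ is westernmost in one of the $a$ rows or northernmost in one of the $b$ columns. The initial boxes are both, whence
\[
|F|+\#\{\text{initial boxes of }F\}\le a+b.
\]
Neither $(1,1)$ nor a corner belongs to an incompatible pair, so any of these boxes can be added to $F$. Once added, $(1,1)$ is initial, and this gives $|F|\le a+b-1$. If $F$ is full, then there is no room for another box or for a second initial box. The last assertion follows by adding or removing the $a+b-m$ corners.
\end{proof}

We take $(1,1)$ and a new symbol $*$ as the two cone points of $\cC^2(\pi)$. As in \cite{EM18}, let $M$ send the box $\bx ij\in R(\pi)$ to $e_i-e_j$, and set $M(*)=0$. The map $M$ is injective.

\begin{theorem}\label{thm:M}
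The map $M$ is an isomorphism from $\cC^2(\pi)$ to the canonical triangulation of $\cP(T(\pi))$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pipes} below, the reduced pipe dreams of $\pi$ have the cross sets $\Lambda\setminus F$ with $F$ full. By Lemmas \ref{lem:labels}(a) and \ref{lem:count}, these sets lie in $\crr(\pi)$.

The elbows of the bottom pipe dream in $\Lambda$ are the first row together with the last box of each other row. None of these $a+b-1$ boxes can be the southwest member of an incompatible pair, so they form a full set. The same holds for the top pipe dream by symmetry. Thus $\crr(\pi)$ is exactly the set of boxes that are crosses in some reduced pipe dream of $\pi$, and the facets of the core are the sets $F\cap\crr(\pi)$ with $F$ full.

By Lemma \ref{lem:count}, the facets of $\cC^2(\pi)$ are therefore the sets $\{*\}\cup S$, where $S\subseteq R(\pi)$ is compatible and has $m-1$ boxes. By Theorem \ref{thm:regular} below, their images under $M$ are exactly the vertex sets of the maximal simplices of the canonical triangulation.
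\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The realization is Theorem \ref{thm:M}, and regularity is part of Theorem \ref{thm:regular}.
\end{proof}

\section{Reduced pipe dreams as full sets}\label{sec:reduced}

In this section we determine the reduced pipe dreams of $\pi$. The statement is the case $k=1$ of the description in \cite[Section 2.1]{SS12}; our contribution is the proof.

\begin{theorem}\label{thm:pipes}
The reduced pipe dreams of $\pi$ are exactly the tilings whose set of crosses is $\Lambda\setminus F$ for a full set $F$.
\end{theorem}

\begin{proof}
Take a reduced pipe dream of $\pi$, and let $F$ be its set of elbows in $\Lambda$. Suppose that two boxes of $F$ are incompatible. They then lie in a rectangle $[p]\times[q]\subseteq\Lambda$. The only $1$ of $\pi$ in $\Lambda$ is at $(1,1)$, since $\pi_1=1$ and $D(\pi)$ contains no $1$. So the pipes starting in rows $2,\dots,p$ cross the rectangle from its west side to its east side. Likewise the pipes ending in columns $2,\dots,q$ cross it from its south side to its north side. These are $p+q-2$ distinct pipes.

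Join the southwest and northeast vertices of the rectangle by a path made of the rising diagonals of the two chosen boxes and $p+q-4$ unit steps north or east along grid lines. Each of the $p+q-2$ pipes must meet this path. But no pipe meets the rising diagonal of an elbow, and at most one pipe meets any unit step. This contradiction shows that $F$ is compatible.

By Lemma \ref{lem:count} and \eqref{eq:size}, at least $\ell(\pi)$ crosses lie in $\Lambda$. There are only $\ell(\pi)$ crosses altogether. Hence $F$ is full and there are no crosses outside $\Lambda$.

Conversely, let $F$ be full, and put crosses on $\Lambda\setminus F$ and elbows elsewhere. The crosses lie in $R(\pi)$, and hence in the staircase. So we have a pipe dream with $\ell(\pi)$ crosses. Let $w$ be its permutation.

Suppose that $w$ has a $1$ in a box $(r,c)\in\Lambda$. The pipe from row $r$ to column $c$ stays in the rectangle $[r]\times[c]\subseteq\Lambda$, so it turns exactly at the boxes of $F$ that it visits. It starts eastward and ends northward, so it turns an odd number of times. If it turned three or more times, its last turn would be strictly northeast of its first, and these two boxes of $F$ would be incompatible. So it turns just once, at $(r,c)$, and passes through crosses in all the boxes due west and due north of $(r,c)$. Thus $(r,c)$ is an initial box of $F$, and $(r,c)=(1,1)$ by Lemma \ref{lem:count}.

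It follows that for each box of $D(\pi)$, the $1$'s of $w$ in its row and in its column lie outside $\Lambda$. They are therefore east and south of that box. This says that $D(\pi)\subseteq D(w)$, and so
\[
\ell(\pi)\le\ell(w)\le\#\{\text{crosses}\}=\ell(\pi).
\]
Equality holds throughout. Hence the pipe dream is reduced and $D(w)=D(\pi)$, which gives $w=\pi$.
\end{proof}

\section{Regularity of the canonical triangulation}\label{sec:regular}

This section supplies the geometric half of the proof, so that nothing depends on the triangulation theorem of \cite{Mes11}. By Lemma \ref{lem:labels}, the polytope $\cP(T(\pi))$ has dimension $m-1$ and is the convex hull of
\[
\cA=\{e_i-e_j\mid \bx ij\in\Lambda\},
\]
where every corner contributes the point $0$. Define $h\colon\cA\to\mathbb R$ by $h(e_i-e_j)=-(j-i)^2$.

\begin{theorem}\label{thm:regular}
For $S\subseteq R(\pi)$ the following are equivalent:
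\begin{enumerate}
\item[(i)] $\{0\}\cup M(S)$ is a cell for $h$;
\item[(ii)] $S$ is a noncrossing alternating spanning tree of $\overline{T(\pi)}$;
\item[(iii)] $S$ is compatible and has $m-1$ boxes.
\end{enumerate}
Moreover, every cell is of this form and is the vertex set of a simplex. Hence the canonical triangulation is a regular triangulation of $\cP(T(\pi))$.
\end{theorem}

We need one lemma.

\begin{lemma}\label{lem:unique}
Let $(c_{ij})$ and $(d_{ij})$ be nonnegative weightings of the boxes of $R(\pi)$, each with compatible support. If $\sum c_{ij}(e_i-e_j)=\sum d_{ij}(e_i-e_j)$, then $c=d$.
\end{lemma}

\begin{proof}
Let $x$ be the common sum. Both supports are alternating graphs, so neither sum involves cancellation. Thus, for every $i$ and for every $j$ respectively,
\[
\sum_k c_{ik}=\max(x_i,0)=\sum_k d_{ik},\qquad
\sum_k c_{kj}=\max(-x_j,0)=\sum_k d_{kj}.
\]
If $c\ne d$, choose $(i,j)$ with $c_{ij}\ne d_{ij}$ and $j-i$ minimal, and say $c_{ij}>d_{ij}$. The two identities give $j'\ne j$ and $i'\ne i$ with $d_{ij'}>c_{ij'}$ and $d_{i'j}>c_{i'j}$. Minimality forces $i'<i<j<j'$. Then $\bx{i'}{j}$ and $\bx{i}{j'}$ are incompatible boxes in the support of $d$, a contradiction.
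\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\bx ij$ and $\bx{i'}{j'}$ be incompatible, with $i<i'\le j<j'$. Then $\bx{i}{j'}$ and $\bx{i'}{j}$ also lie in $\Lambda$, and
\begin{align*}
(e_i-e_j)+(e_{i'}-e_{j'})&=(e_i-e_{j'})+(e_{i'}-e_j),\\
h(e_i-e_j)+h(e_{i'}-e_{j'})&=h(e_i-e_{j'})+h(e_{i'}-e_j)+2(i'-i)(j'-j).
\end{align*}
The last term is positive, so an affine function $\phi\le h$ cannot agree with $h$ at both $e_i-e_j$ and $e_{i'}-e_{j'}$. Hence the nonzero points of any cell form a set $M(S)$ with $S$ compatible, and $|S|\le m-1$ by Lemma \ref{lem:count}.

A cell affinely spans a space of dimension $m-1$, so it has at least $m$ points. It must therefore be $\{0\}\cup M(S)$, where $M(S)$ consists of $m-1$ linearly independent roots. So the cell spans a simplex, and $S$ is a spanning tree. This proves the statement about all cells, as well as (i)$\Rightarrow$(ii).

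The implication (ii)$\Rightarrow$(iii) is immediate. Finally, suppose that $S$ satisfies (iii). The average of the points of $M(S)$ lies in $\cP(T(\pi))$, and hence in the convex hull of some cell $\{0\}\cup M(S')$. Lemma \ref{lem:unique} gives $S\subseteq S'$. Both sets have $m-1$ boxes, so $S=S'$ and (i) holds.
\end{proof}

\end{document}
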